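\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Polynomials with values in long lists]{A sharp count of polynomials with values in long lists over prime fields}
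\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $O_k(\ell^kN^{-k(k-1)/2})$ polynomials of degree less than $k$ take values in prescribed lists of size $\ell$ at $N$ given points, provided that $N\le\exp((\log\ell)^{c_k})$ and that the characteristic is zero or somewhat larger than $\ell$. This matches Elekes's construction in every degree.
\end{abstract}
\maketitle

\section{Introduction}
The Szemer\'edi--Trotter theorem was recently extended to fields of large characteristic by Lewko \cite{Lew} and by Miao and Xie \cite{MX}.
For graphs of polynomials of higher degree, the published incidence bounds do not match the grid construction of Elekes \cite{Ele}, even over $\R$.
The gap persists when the points lie on a few vertical lines, in which case the question is that of list recovery for Reed--Solomon codes of fixed dimension.
In this article we close the gap for long lists, in Theorem~\ref{thm:main} below.

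Let $\F$ be a field of characteristic $p$, with the convention that $p=\infty$ in characteristic zero.
Let $k\ge2$ and $\kappa:=k(k-1)/2$, and let $\mathcal P_k$ be the space of polynomials over $\F$ of degree less than $k$.

\begin{definition}
For $\delta\in(0,1]$, the \emph{recovery number} $\calR_k(N,\ell,\delta)$ is the largest value of
\[
\#\{f\in\mathcal P_k : f(a)\in L_a \text{ for at least $\delta N$ points } a\in A\}
\]
over all sets $A\subseteq\F$ with $\abs A=N$ and all lists $L_a\subseteq\F$ with $\abs{L_a}\le\ell$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is $c_k>0$ such that, for every $\delta\in(0,1]$,
\begin{equation}\label{eq:main}
\calR_k(N,\ell,\delta)\le C_{k,\delta}\,\ell^kN^{-k(k-1)/2}
\end{equation}
whenever
\begin{equation}\label{eq:range}
k/\delta\le N\le\exp\bigl((\log\ell)^{c_k}\bigr)
\qquad\text{and}\qquad
\ell\exp\bigl(\sqrt{\log\ell}\bigr)\le p.
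\end{equation}
The constants do not depend on the field.
\end{theorem}

The bound is sharp throughout the range \eqref{eq:range}.
Indeed, following Elekes, take $A=\{1,\dots,N\}$ and $L_a=\{0,\dots,\ell-1\}$.
The polynomials $\sum_{j<k}c_jx^j$ with integer coefficients $0\le c_j<\ell/(kN^j)$ take values in all the lists, and there are at least $k^{-k}\ell^kN^{-\kappa}$ of them.

Theorem~\ref{thm:main} gives an exceptional set estimate for the projections along the moment curve, $\pi_a(z):=z_0+az_1+\dots+a^{k-1}z_{k-1}$.

\begin{corollary}\label{cor:proj}
Let $Z\subseteq\F^k$ be finite with $C_k\le\abs Z\le p^{k-1}$, and let $1\le K\le\exp((\log\abs Z)^{c_k/2})$. Then
\[
\#\{a\in\F:\abs{\pi_aZ}\le K\abs Z^{1/k}\}\lesssim_k K^{2/(k-1)}.
\]
\end{corollary}

The exponent is attained when $Z$ is an integer cube and $a$ runs over fractions of small height.

Some restriction on $\ell$ is needed at both ends, as one sees from $\ell=1$ and from $L_a=\F_p$.
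However, we expect \eqref{eq:main} to hold for $N$ up to a power of $\ell$, and we do not prove this.
We also do not treat general point sets in the plane.
Thus the incidence problem is settled here only for points on $N$ vertical lines in the range \eqref{eq:range}.

In positive characteristic, incidence bounds for curves have been obtained by fixing all but two degrees of freedom and applying a point--line theorem, see \cite{MPW} and \cite{PC}.
For the recovery number this argument saves a factor $N$ over $\ell^k$.
Over $\R$, the theorem of Pach and Sharir \cite{PS} saves $N^{k-1}$, and that of Sharir and Zahl \cite{SZ} saves $N^{(3k-4)/2}$ up to a loss of $\ell^\epsilon$.
Both rely on cell decompositions, which are not available over $\F_p$.
The exponent in \eqref{eq:main} is larger than all of these for every $k\ge3$.

Our proof recovers an archimedean notion of closeness from the configuration itself.
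If there are many polynomials, then an extremal distribution on them has values commensurable with a single progression, which is almost preserved by the evaluation points.
These points therefore lift to algebraic numbers.
We then add noise that erases all information about a value except its approximate position at one archimedean place.
At a suitable scale, the entropy of $k$ noisy values changes with the evaluation points like the logarithm of the Vandermonde determinant.
Comparing clustered points with separated ones gains a factor $N$ from each of the $\kappa$ factors of this determinant.

Several of these steps have precedents.
Laczkovich and Ruzsa \cite{LR} showed that a planar pattern with nearly the maximal number of similar copies has algebraic cross-ratios.
The passage from a Freiman-type theorem to a lattice in a number field, and then to a continuous problem, is used for sums of dilates by Krachun and Petrov \cite{KP} and by Conlon and Lim \cite{CL}.
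Minimizing an entropy functional and comparing the minimizer with its conditionings is the strategy of \cite{GGMT}.
The smallness of the determinant of nearby points is the classical source of the exponents for lattice points on curves \cite{Sch}.
Besides standard facts, the proof uses Lewko's incidence theorem, Sanders's Bogolyubov--Ruzsa lemma \cite{San}, and entropy inequalities from \cite{GGMT,GMT,Tao}.

\subsection*{Notation}
Implicit constants depend only on $k$, except in Section~\ref{sec:conclusion}, where they may also depend on $\delta$.
Random variables take finitely many values.
We write $\HH$ for entropy, $\II$ for mutual information, and $U_S$ for a uniform random element of a finite set $S$.
The Ruzsa distance is
\[
\dd[X;Y]:=\HH(X'-Y')-\tfrac12\HH(X)-\tfrac12\HH(Y),
\]
where $X',Y'$ are independent copies of $X,Y$.
Its properties are collected in Appendix~\ref{app}.

Put $\Lambda:=(\log\ell)^{c_k}$.
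We call a quantity \emph{small} if its absolute value is at most $\Lambda^{C}$, and \emph{moderate} if its absolute value is at most $\exp(\Lambda^C)$.
Here $C$ depends on $k$ but not on $c_k$.
Only finitely many such exponents $C$ occur, and we choose $c_k$ so that every small quantity in the proof is at most $(\log\ell)^{1/4}$.
We assume \eqref{eq:range} and that $\ell$ is sufficiently large.
In particular, $\log\log\ell$ is small, and moderate multiples of $\ell$ are less than $p$.

We allow $\infty$ as an evaluation point, with $f(\infty)$ the coefficient of $x^{k-1}$.
Viewing $\mathcal P_k$ as a space of binary forms, we can move any three evaluation points to $0,1,\infty$.
This only multiplies each list by a non-zero constant.

\section{Passage from lists to a progression}\label{sec:progression}
In this section we find additive structure in a large family of polynomials.
Such a family may be a union of unrelated pieces, and we cannot afford to lose more than a constant factor in selecting one of them.
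We make the selection by minimizing an entropy functional.

\begin{definition}
Let $A\subseteq\F\cup\{\infty\}$ be a finite set containing $0,1,\infty$.
A family $\calF\subseteq\mathcal P_k$ is \emph{rich over $A$, with deficiency $\Delta$}, if it takes at most $\ell$ values at each point of $A$, and $\abs\calF=e^{-\Delta}\ell^k$ with $\Delta\le\Lambda^2$.
\end{definition}

By a \emph{progression} of rank $\rho$ we mean a set
\[
P=\{x_1g_1+\dots+x_\rho g_\rho : x_i\in\Z,\ \abs{x_i}\le R_i\}\subseteq\F,
\]
where $R_1\ge\dots\ge R_\rho\ge1$ are integers and all the sums are distinct.
The $t$-fold sumset of $P$ is covered by $t^\rho$ translates of $P$.
For $\lambda\in\F$, let $\calN(\lambda)$ be the least number of translates of $P$ that cover the dilate $\lambda\cdot P$.

\begin{proposition}\label{prop:progression}
Let $\calF$ be rich over $A$ with deficiency $\Delta$, and let $A_0\subseteq A\setminus\{\infty\}$ have $k^2$ elements.
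Then there are an $\calF$-valued random variable $F$ and a progression $P$ of small rank such that
\begin{equation}\label{eq:extremal}
\frac1k\sum_{a\in A_0}\HH(F(a))-\HH(F)\le\Delta,
\qquad
\HH(F)\ge k\log\ell-11\Delta.
\end{equation}
Moreover, $\log(\abs P/\ell)$ is small, and, for every $a\in A\setminus\{\infty\}$, the distance $\dd[F(a);U_P]$ is small and $\calN(a)$ is moderate.
\end{proposition}

Let $F$ minimize
\[
\Phi(F):=\frac1k\sum_{a\in A_0}\HH(F(a))-\frac{11}{10}\HH(F)
\]
among all $\calF$-valued random variables.
Comparison with $U_\calF$ gives
\[
\Bigl(\frac1k\sum_{a\in A_0}\HH(F(a))-\HH(F)\Bigr)+\frac1{10}\bigl(\log\abs\calF-\HH(F)\bigr)\le\Delta.
\]
Both brackets are non-negative, the first because any $k$ values determine $F$.
This proves \eqref{eq:extremal}.
It follows that, for distinct $a_1,\dots,a_j\in A$ with $j\le k$,
\begin{equation}\label{eq:almost-indep}
j\log\ell-11\Delta\le\HH(F(a_1),\dots,F(a_j))\le j\log\ell.
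\end{equation}
If $W$ is any random variable coupled with $F$, then $\Phi(F\mid W=w)\ge\Phi(F)$ for all $w$.
Averaging in $w$, we obtain
\begin{equation}\label{eq:contraction}
\sum_{a\in A_0}\II(F(a);W)\le\frac{11k}{10}\,\II(F;W).
\end{equation}

\begin{lemma}\label{lem:distance}
Let $Y:=F(\infty)$, let $B\subseteq A\setminus\{\infty\}$ have $k-1$ elements, and put $Q_B(x):=\prod_{b\in B}(x-b)$.
Then $\dd[Y;Y]$ is small, and so is $\dd[F(a);Q_B(a)Y]$ for every $a\in A\setminus(B\cup\{\infty\})$.
\end{lemma}
\begin{proof}
Let $W:=F|_B$ and $Y_w:=(Y\mid W=w)$.
On the event $W=w$, the difference $F(a)-Q_B(a)Y$ is constant.

We first show that
\begin{equation}\label{eq:fibre}
\E\,\dd[Y_W;Y_W]\lesssim\Delta.
\end{equation}
Choose $b\in B$ and distinct $a,a'\in A_0\setminus B$, and condition on $F|_{B\setminus\{b\}}$.
By Lagrange interpolation, $F(b)$ then differs from $\alpha F(a)+\alpha'F(a')$ by a constant, with $\alpha,\alpha'\ne0$.
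Apply \eqref{eq:BSG} to these two summands and average over the conditioning.
By \eqref{eq:almost-indep}, the right-hand side is $O(\Delta)$.
The triangle inequality now gives \eqref{eq:fibre}.

Next, let $a\in A_0\setminus B$, let $F'$ be a conditionally independent copy of $F$ given $X:=F(a)$, and put $W':=F'|_B$.
Then
\begin{align*}
\dd[Y_w;Y_{w'}]
&=\dd[(X\mid w);(X\mid w')]\\
&\le\dd[(X\mid w);(X\mid w,w')]+\dd[(X\mid w,w');(X\mid w')].
\end{align*}
By Lemma~\ref{lem:conditioning}, applied conditionally on $W$, the first term has expectation at most $\E\,\dd[Y_W;Y_W]+\frac12\II(X;W'\mid W)$.
Moreover,
\[
\II(X;W'\mid W)\le\II(X,W;W')=\II(X;W')\le11\Delta
\]
by \eqref{eq:almost-indep}.
The second term is symmetric, so
\begin{equation}\label{eq:step}
\E\,\dd[Y_W;Y_{W'}]\lesssim\Delta.
\end{equation}

Now iterate this step.
Let $\mathbf a=(a_1,\dots,a_t)$ consist of independent uniform elements of $A_0\setminus B$, independent of $F_0:=F$.
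Given $\mathbf a$ and $F_0,\dots,F_{i-1}$, draw $F_i$ from the law of $F$ conditioned to agree with $F_{i-1}$ at $a_i$.
For each value of $\mathbf a$, every $F_i$ has the law of $F$.
Since $\abs{A_0\setminus B}\ge k^2-k+1\ge3k/2$, data processing and \eqref{eq:contraction} give
\[
\II(F_0;F_i\mid\mathbf a)\le\II(F_0;F_{i-1}(a_i)\mid\mathbf a)\le\tfrac34\,\II(F_0;F_{i-1}\mid\mathbf a).
\]
Hence $\II(F_0;F_t\mid\mathbf a)\le(\log\ell)^{-2}$ for some $t\lesssim\log\log\ell$.
By Pinsker's inequality, the law of $(F_0,F_t)$ is within $1/\log\ell$ of the product law in total variation.
All the distances $\dd[Y_w;Y_{w'}]$ lie in $[0,\log\ell]$.
Summing \eqref{eq:step} along the chain, we find that $\E\,\dd[Y_W;Y_{W''}]\lesssim t\Delta+1$ for an independent copy $W''$ of $W$.

Fix $w_0$ for which $\E\,\dd[Y_W;Y_{w_0}]$ is small.
By \eqref{eq:almost-indep}, both $\II(Y;W)$ and $\II(F(a);W)$ are at most $11\Delta$ for $a$ as in the statement.
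By Lemma~\ref{lem:conditioning}, both $Y$ and $F(a)/Q_B(a)$ are at small distance from $Y_{w_0}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:progression}]
Put $\omega(\lambda):=\dd[Y;\lambda Y]$ for $\lambda\ne0$, so that $\omega(\lambda\mu)\le\omega(\lambda)+\omega(\mu)$.
Apply Lemma~\ref{lem:distance} to two sets $B$ that differ in one element.
This shows that $\omega\bigl(\frac{a-b}{a-b'}\bigr)$ is small for all distinct $a,b,b'\in A\setminus\{\infty\}$.
The product of the three cyclic versions of this ratio is $-1$.
Since $0,1\in A$, every non-zero difference of two points of $A\setminus\{\infty\}$ is a product of boundedly many such ratios.
Therefore $\omega(a)$ is small for $a\ne0$, and $\dd[F(a);Y]$ is small for all $a\in A\setminus\{\infty\}$.

We use two structure theorems.
By \cite[Proposition 1.2]{GMT}, there is a finite set $S$ such that $\dd[U_S;Y]$ and $\log(\abs{S-S}/\abs S)$ are $O(1+\dd[Y;Y])$.
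By \cite[Theorem 1.1]{San}, if $\abs{S-S}\le K\abs S$, then $S+S-S-S$ contains the sum of a finite subgroup and a progression of rank $O(\log^62K)$, and this sum has at least $\exp(-O(\log^72K))\abs S$ elements.

In our case $K$ is moderate, and $\log(\abs S/\ell)$ is small by \eqref{eq:almost-indep} and \eqref{eq:ruzsa}.
By the Pl\"unnecke--Ruzsa inequality, the sum above has fewer than $p$ elements.
So the subgroup is trivial, and we are left with a progression $P$.
The same inequality shows that $\log(\abs P/\ell)$ and $\dd[U_P;U_S]$ are small.
Hence so are $\dd[Y;U_P]$ and $\dd[F(a);U_P]$.

Finally, $\calN(0)=1$, and $\eta:=\dd[U_P;aU_P]$ is small for $a\ne0$.
Considering the most likely value of the difference, we find $z$ such that $S':=(z+P)\cap(a\cdot P)$ has at least $e^{-\eta}\abs P$ elements.
Choose a maximal set $X\subseteq a\cdot P$ for which the translates $x+S'$ are disjoint.
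Then $\abs X\le2^\rho e^\eta$ and $a\cdot P\subseteq X+P+P$, so $\calN(a)\le4^\rho e^\eta$.
\end{proof}

\section{Lifting to characteristic zero}\label{sec:lifting}
Let $P$ be as in Proposition~\ref{prop:progression}.
We first show that the evaluation points are reductions of algebraic numbers (Lemma~\ref{lem:algebraic}).
We then build a lattice on which these numbers act and which maps injectively to $\F$ on a large ball (Lemma~\ref{lem:model}).

\subsection{Algebraicity}
Directly from the definition of $\calN$, for integers $\abs{c_i}\le C$,
\begin{equation}\label{eq:N-rules}
\calN(\lambda\mu)\le\calN(\lambda)\calN(\mu),
\qquad
\calN\Bigl(\sum_{i=1}^nc_i\lambda_i\Bigr)\le(nC)^\rho\prod_{i=1}^n\calN(\lambda_i),
\end{equation}
where $C$ is a positive integer.

\begin{lemma}\label{lem:count}
If $K\ge1$ is moderate, then $\#\{\lambda\in\F:\calN(\lambda)\le K\}\le512\cdot4^\rho K^2$.
\end{lemma}
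\begin{proof}
By \cite[Theorem 1]{Lew}, $m$ points and $n$ lines in $\F^2$ have at most
\[
3(mn)^{2/3}+m+n+2mn/p
\]
incidences.
Take $r\ge1$ elements $\lambda$ with $\calN(\lambda)\le K$, and put $K':=2^\rho K$.
Consider the at most $rK'\abs P$ points $(\lambda,y)$ with $y\in P+\lambda\cdot P$, and the $\abs P^2$ lines $y=u+vx$ with $u,v\in P$.
Each line contains $r$ of the points.
Since $4K'\le\abs P$ and $8K'\abs P\le p$, we get $r/2\le3(rK')^{2/3}+1\le4(rK')^{2/3}$.
\end{proof}

Let $\overline\Q\subseteq\CC$ be the field of algebraic numbers.
If $p<\infty$, fix a valuation ring $\mathcal O\subseteq\overline\Q$ above $p$ and a homomorphism $\pi$ from $\mathcal O$ onto the algebraic closure of $\F_p$ in $\overline\F$.
If $p=\infty$, let $\mathcal O:=\overline\Q$ and let $\pi$ be an embedding into $\overline\F$.

\begin{lemma}\label{lem:algebraic}
If $\calN(\lambda)$ is moderate, then $\lambda=\pi(\tilde\lambda)$, where $\tilde\lambda\in\mathcal O$ is a root of a non-zero integer polynomial of small degree with moderate coefficients.
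\end{lemma}
\begin{proof}
Consider the $C^{2\rho+1}$ expressions $\sum_{i=0}^{2\rho}c_i\lambda^i$ with integers $0\le c_i<C$, where $C$ is a moderate integer.
By \eqref{eq:N-rules} and Lemma~\ref{lem:count}, they take at most $C_0C^{2\rho}$ values, with $C_0$ moderate and independent of $C$.
For $C=\lfloor C_0\rfloor+1$, two of them coincide.
So $\lambda$ is a zero of a polynomial of the required kind.
Its leading coefficient has absolute value less than $p$.
Hence its complex roots lie in $\mathcal O$, and $\pi$ maps one of them to $\lambda$.
\end{proof}

We call such a $\tilde\lambda$ a \emph{lift} of $\lambda$.
Lifts of distinct elements are distinct.

\subsection{A lattice model}\label{sec:model}
In the situation of Proposition~\ref{prop:progression}, fix $a_*\in A\setminus\{\infty\}$ and lifts $\tilde a$ of all $a\in A_0\cup\{a_*\}$.
We assume that one of the following holds:
\begin{equation}\label{eq:cases}
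\begin{aligned}
&\text{all these lifts are real, and we put }\K:=\R,\ \nu:=1;\\
&\text{$\tilde a_*$ is not real, and we put }\K:=\CC,\ \nu:=2.
\end{aligned}
\end{equation}
The field $E\subseteq\K$ generated by these at most $k^2+1$ lifts has small degree $n$.
There is a moderate integer $q\ge1$ such that the numbers $\alpha_a:=q\tilde a$ are algebraic integers, and all their conjugates are moderate.
Choose a basis $w_1,\dots,w_n$ of $E$ over $\Q$ that consists of monomials of small degree in the $\alpha_a$, with $w_1=1$, and with $w_2=\alpha_{a_*}$ if $\nu=2$.
By \eqref{eq:N-rules}, each $\calN(\pi(w_l))$ is moderate.

For $k$-element subsets $I,I'\subseteq A_0$, let $M_{I,I'}$ be the matrix over $E$ that takes the values of a polynomial of degree less than $k$ at the lifts of $I'$ to its values at the lifts of $I$.
Then $M_{I,I'}^{-1}=M_{I',I}$ and
\begin{equation}\label{eq:vandermonde}
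\abs{\det M_{I,I'}}=V(I)/V(I'),
\qquad
V(I):=\prod_{\{a,b\}\subseteq I}\abs{\tilde a-\tilde b}.
\end{equation}
Let $\mathcal M$ consist of the entries of all these matrices and the numbers $\alpha_a$.

There is a moderate integer $T\ge4$ with the following properties.
For every $\mu\in\mathcal M$ we have $\abs\mu\le T/k$, and the matrix of multiplication by $\mu$ in the basis $(w_l)$ has entries in $T^{-1}\Z$ and $\ell^\infty$ operator norm at most $T/k$.
If $\nu=2$, then also $\abs{\operatorname{Im}w_2}\ge1/T$.
Indeed, each of the $O(1)$ elements of $\mathcal M$ is a quotient of algebraic integers of $E$ with moderate conjugates.
Multiplying it by the norm of the denominator gives another such integer.
By Cramer's rule for the trace form, the coordinates of such an integer are moderate, and their denominators divide the discriminant of $(w_l)$, which is moderate.
The last property holds because $w_2-\overline{w_2}$ is a non-zero algebraic integer of small degree with moderate conjugates.
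Note that $T$ is invertible in $\F$.

Put $D:=n\rho$, and identify $E^\rho$ with $\Q^D$ by writing $x_i=\sum_lx_{il}w_l$.
Define
\[
\norm x:=\max_{i,l}\frac{\abs{x_{il}}}{R_i}\quad(x\in\R^D),
\qquad
\phi(x):=\sum_{i=1}^\rho\pi(x_i)g_i\in\F\quad(x\in\Z[1/T]^D).
\]
For $\mu\in\mathcal M$ we have $\phi(\mu x)=\pi(\mu)\phi(x)$ and $\norm{\mu x}\le(T/k)\norm x$.
For every positive integer $t$,
\begin{equation}\label{eq:image}
\abs{\{\phi(x):x\in\Z^D,\ \norm x\le t\}}\le n^\rho\abs P\prod_{l=1}^nt^\rho\calN(\pi(w_l)).
\end{equation}
For moderate $t$, this is a moderate multiple of $\abs P$, hence less than $p$.

\begin{lemma}\label{lem:model}
Let $G\ge\max(D,T^2)$ be a moderate integer.
There is a subspace $\mathcal K\subseteq\R^D$, spanned by an $E$-linear subspace of $E^\rho$, with the following properties.
Give $\R^D/\mathcal K$ the quotient norm, and let $\Gamma$ be the image of $\Z^D$ in it.
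Then $\phi$ descends to $\bigcup_{j\ge0}T^{-j}\Gamma$, and $\phi(x)\ne0$ for all $x\in\Gamma$ with $0<\norm x\le G$.
\end{lemma}
\begin{proof}
Let $\mathcal K_t$ be the real span of $\{x\in\Z^D:\phi(x)=0,\ \norm x\le t\}$.
Choose $t=(2G)^i$ with $0\le i\le D$ such that $\mathcal K:=\mathcal K_t=\mathcal K_{2Gt}$.
Multiplication by $T\alpha_a$ takes the generators of $\mathcal K_t$ into $\mathcal K_{2Gt}$, so $\mathcal K$ is invariant under $E$.

Every point of $\mathcal K$ is within distance $Dt$ of $\mathcal K\cap\Z^D\cap\ker\phi$.
By \eqref{eq:image}, the group $\phi(\mathcal K\cap\Z^D)$ is therefore finite with fewer than $p$ elements.
So it is trivial, and $\phi$ descends.
If $x\in\Gamma$ satisfies $\norm x\le G$ and $\phi(x)=0$, then $x$ has a representative in $\Z^D$ of norm at most $G+Dt\le2Gt$.
This representative lies in $\mathcal K_{2Gt}=\mathcal K$, so $x=0$.
\end{proof}

Let $e\in\Gamma$ be the image of $(1,0,\dots,0)\in E^\rho$.
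It is non-zero, because $\phi(e)=g_1\ne0$.
Choose an $E$-linear functional on $E^\rho/(\mathcal K\cap E^\rho)$ that takes $e$ to $1$, and extend it to a real linear map $\psi\colon\R^D/\mathcal K\to\K$.
Thus
\[
\psi(e)=1,\qquad\psi(\mu x)=\mu\psi(x)\quad(\mu\in E).
\]
The map $\psi$ is our archimedean coordinate.
We will use that the side $R_1$ exceeds every moderate quantity, since $(2R_1+1)^\rho\ge\abs P$.

\section{Smoothing at one archimedean place}\label{sec:smoothing}
In this section we bound the size of a rich family in terms of the geometry of the lifts.

\begin{definition}
A \emph{$\theta$-cluster system} is a $k$-tuple of disjoint $k$-element subsets of $\K$ such that
\begin{equation}\label{eq:cross}
\frac{\abs{a-a'}\abs{b-b'}}{\abs{a-b}\abs{a'-b'}}\le\theta
\end{equation}
whenever $a,a'$ lie in one of the subsets and $b,b'$ lie in another.
\end{definition}

\begin{proposition}\label{prop:place}
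Let $\calF$ be rich over $A$.
Let $A_0=I_1\cup\dots\cup I_k\subseteq A\setminus\{\infty\}$ and $a_*\in A\setminus\{\infty\}$ have lifts that satisfy \eqref{eq:cases}.
If the lifts of $I_1,\dots,I_k$ form a $\theta$-cluster system, then $\abs\calF\lesssim\theta^{\nu\kappa/2}\ell^k$.
\end{proposition}

For the proof, take $F$ and $P$ from Proposition~\ref{prop:progression}, and use the notation of Section~\ref{sec:model}.

\subsection{The noise}
Let $m\ge1$ be a small integer, to be fixed after Lemma~\ref{lem:total}.
Apply Lemma~\ref{lem:model} with $G:=4(12DT^2)^m$.
For $0\le j\le m$, put $s_j:=T^{m+2-j}$ and
\[
\Omega_j(r):=\{x\in T^{-j}\Gamma:\norm x\le r,\ \abs{\psi(x)}\le s_j\}.
\]
Dilating a symmetric convex body of dimension at most $D$ by a factor $u\ge1$ multiplies its number of lattice points by at most $(2u+1)^D$, by the usual packing argument.
In particular, $\abs{\Omega_j(2r)}\le5^D\abs{\Omega_j(r)}$.
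We choose regular radii, as in Bourgain's treatment of Bohr sets \cite{Bou}.
Let $r_0:=1$.
Since $5^D<2^{3D}$, we can successively find $r_{j+1}\in[6DTr_j,12DTr_j]$ with
\begin{equation}\label{eq:regular}
\abs{\Omega_{j+1}(r_{j+1}+2Tr_j)}\le2\abs{\Omega_{j+1}(r_{j+1})}.
\end{equation}
Write $\Omega_j:=\Omega_j(r_j)$.
As $j$ increases, these sets shrink in the coordinate $\psi$, while their radii and denominators grow.
By the choice of $G$,
\begin{equation}\label{eq:injective}
\phi\text{ is injective on }\{x\in T^{-m}\Gamma:\norm x\le r_m+1\}.
\end{equation}

For a random variable $X$ in $\F^i$, let
\[
\calI_j(X):=\HH(X+Z)-\HH(Z)=\II(X;X+Z),
\]
where $Z$ is uniform on $\phi(\Omega_j)^i$ and independent of $X$.
For a $k$-element set $I\subseteq A_0$, put $F_I:=(F(a))_{a\in I}$ and
\[
h_j(I):=\calI_j(F_I)+\nu k\log s_j-\nu\log V(I).
\]
This quantity plays the role of the differential entropy of $F$ at the chosen place.
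We show that, at some scale $j$, it hardly depends on $I$.

\subsection{Change of evaluation points}
\begin{lemma}\label{lem:change}
For $0\le j<m$ and all $I,I'$, we have $h_{j+1}(I)\le h_j(I')+O(1)$.
\end{lemma}
\begin{proof}
Let $M:=M_{I,I'}$, so that $F_I=\pi(M)F_{I'}$.
We claim that
\begin{equation}\label{eq:sumset}
\abs{M\Omega_j^k+\Omega_{j+1}^k}\lesssim\abs{\det M}^\nu T^{\nu k}\abs{\Omega_{j+1}}^k.
\end{equation}
Let $\mathbb D_j\subseteq\K^k$ be the closed $\ell^\infty$ ball of radius $s_j$.
The entries of $M^{-1}$ are bounded by $T/k$, so $\mathbb D_{j+1}\subseteq M\mathbb D_j$.
Let $x$ belong to the sumset in \eqref{eq:sumset}.
Its components lie in $T^{-j-1}\Gamma$ and have norm at most $r_{j+1}+Tr_j$, and $\psi(x)\in2M\mathbb D_j$.

By comparing volumes, we can cover $2M\mathbb D_j$ with $O(\abs{\det M}^\nu T^{\nu k})$ translates of $\frac12\mathbb D_{j+1}$ centered in it.
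Each coordinate of each center is moderate.
It is therefore within $2T\le s_{j+1}/2$ of a number $u+vw_2$ with moderate integers $u,v$, where the second term is omitted if $\nu=1$.
This number equals $\psi(y)$ for $y=(u+vw_2)e\in\Gamma$, and $\norm y\le1$.
Hence the sumset is covered by $O(\abs{\det M}^\nu T^{\nu k})$ translates of $\Omega_{j+1}(r_{j+1}+2Tr_j)^k$.
Now \eqref{eq:regular} gives \eqref{eq:sumset}.

Apply Lemma~\ref{lem:noise}(i) to $F_I$, with $S=\pi(M)\phi(\Omega_j)^k$ and $S'=\phi(\Omega_{j+1})^k$.
Since $\pi(M)$ is invertible, and $\abs{S'}=\abs{\Omega_{j+1}}^k$ by \eqref{eq:injective}, we obtain
\[
\calI_{j+1}(F_I)\le\calI_j(F_{I'})+\nu\log\abs{\det M}+\nu k\log T+O(1).
\]
By \eqref{eq:vandermonde} and $s_j=Ts_{j+1}$, this is the assertion.
\end{proof}

\begin{lemma}\label{lem:total}
There is a small number $\Lambda_*\ge1$, independent of $m$, such that $h_0(I)-h_m(I)\le\Lambda_*$ for all $I$.
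\end{lemma}
\begin{proof}
Let $\xi\in\Gamma$ be the image of a uniform element of $\{x\in\Z^D:\norm x\le1\}$, and let $U:=\phi(\xi)$.
The law of $U$ is symmetric and does not depend on $m$.
Since $U$ is the sum of a copy of $U_P$ and an independent variable, $\HH(U)\ge\log\abs P$.
Together with \eqref{eq:image} for $t=2$, this shows that $\dd[U;U_P]$ is small.
If $\mathbf U$ consists of $k$ independent copies of $U$, then, by subadditivity of entropy and \eqref{eq:almost-indep},
\[
\dd[F_I;\mathbf U]\le\sum_{a\in I}\dd[F(a);U]+\tfrac{11}2\Delta,
\]
which is small.
By Lemma~\ref{lem:noise}(ii), the difference $\calI_j(F_I)-k\calI_j(U)$ is small, uniformly in $j$ and $m$.
It therefore suffices to prove that
\begin{equation}\label{eq:flat}
\calI_m(U)-\calI_0(U)\ge\nu\log(s_0/s_m)-O(D+\log T).
\end{equation}

Let $C_j$ be the cell containing $\psi(\xi)$ in the standard grid of side $s_j$ in $\K$.
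Given $C_0$, the set of possible values of $\xi+U_{\Omega_0}$ is contained in a translate of $\{x\in\Gamma:\norm x\le3,\ \abs{\psi(x)}\le3s_0\}$.
This set has at most $7^D\abs{\Omega_0}$ elements, so
\[
\calI_0(U)\le\HH(C_0)+D\log7.
\]
By \eqref{eq:injective}, $U$ determines $\xi$, and $\phi(\xi+U_{\Omega_m})$ determines $\xi+U_{\Omega_m}$.
The latter leaves at most $9$ possibilities for $C_m$.
Hence
\[
\calI_m(U)\ge\HH(C_m)-\log9.
\]

We have $\psi(\xi)=u+vw_2+\zeta$, where $u,v,\zeta$ are independent and $u,v$ are uniform on the integers in $[-R_1,R_1]$.
Again $v$ is omitted if $\nu=1$.
Given $\zeta$, the cell $C_0$ takes $O((TR_1/s_0)^\nu)$ values, and each value of $C_m$ has probability $O((Ts_m/R_1)^\nu)$.
Since the grids are nested,
\[
\HH(C_m)-\HH(C_0)\ge\HH(C_m\mid C_0,\zeta)\ge\nu\log(s_0/s_m)-O(\log T).
\]
This proves \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:place}]
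Take $m:=\lceil\Lambda_*\rceil$.
Lemma~\ref{lem:change} says that $\max h_{j+1}\le\min h_j+O(1)$.
Summing in $j$ and using Lemma~\ref{lem:total}, we get
\[
\sum_{j=0}^{m-1}(\max h_j-\min h_j)\le\max h_0-\max h_m+O(m)\lesssim m.
\]
Fix $j$ with $\max h_j-\min h_j\lesssim1$, and put
\[
\tau(I):=\sum_{a\in I}\calI_j(F(a))-\calI_j(F_I).
\]
By Lemma~\ref{lem:noise}(iii), we have $0\le\tau(I)\le\sum_{a\in I}\HH(F(a))-\HH(F)$.

Let $I$ be uniform among $I_1,\dots,I_k$, and let $J$ consist of one element from each $I_i$, chosen uniformly and independently.
Each point of $A_0$ belongs to $I$ with probability $1/k$, and the same holds for $J$.
So the terms $\calI_j(F(a))$ cancel in $\E\tau(I)-\E\tau(J)$.
By \eqref{eq:extremal} and the choice of $j$,
\begin{align*}
\Delta\ge\E\tau(I)-\E\tau(J)
&=\E\calI_j(F_J)-\E\calI_j(F_I)\\
&\ge\nu\bigl(\E\log V(J)-\E\log V(I)\bigr)-O(1).
\end{align*}
Here $\E\log V(I)$ is $\kappa$ times the mean logarithmic distance within a cluster, and $\E\log V(J)$ is $\kappa$ times the mean logarithmic distance between different clusters.
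Averaging the logarithm of \eqref{eq:cross} over $a\ne a'$ and $b\ne b'$ shows that the second mean exceeds the first by at least $\frac12\log(1/\theta)$.
Thus $e^{-\Delta}\lesssim\theta^{\nu\kappa/2}$.
\end{proof}

\section{Clusters and conclusion}\label{sec:conclusion}
It remains to find a tight cluster system on which a positive proportion of the polynomials agree with the lists.
The lifts may be distributed very unevenly, so we use nearest neighbours instead of a fixed grid.

\begin{lemma}\label{lem:clusters}
Let $\K$ be $\R$ or $\CC$, of real dimension $\nu$.
Let $N$ be large in terms of $k$ and $\delta$, and let $\mathcal A\subseteq\K$ have at most $N$ elements.
Let $S$ be a random subset of $\mathcal A$ that always has at least $\delta N/4$ elements.
Then there is a $\theta$-cluster system with $\theta\lesssim N^{-2/\nu}$ that is contained in $S$ with probability $\gtrsim1$.
\end{lemma}
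\begin{proof}
After a perturbation within $\K$ that changes the ratios in \eqref{eq:cross} by at most a factor $2$, we may assume that all distances in $\mathcal A$ are distinct.
Fix a value of $S$.
For $x\in S$, let $I(x)$ consist of $x$ and its $k-1$ nearest neighbours in $S$.
Let $r_x$ be the distance to the farthest of them, and let $B_x$ be the open ball with center $x$ and radius $r_x$.

Every $z\in\K$ lies in at most $6k$ of the balls $B_x$, as in \cite{MTTV}.
Indeed, consider the centers of those balls in one sector with apex $z$ and angle $\pi/3$.
If $x$ is the one farthest from $z$, then all of them lie in $B_x$, which contains only $k-1$ points of $S$.
This has two consequences.
First, at least half of the points $x\in S$ satisfy $\abs{B_x\cap\mathcal A}\le48k/\delta$, and we call these points \emph{typical}.
Second, by comparing volumes, for $y\in\K$ and $0<r\le r'$,
\begin{equation}\label{eq:packing}
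\#\{x\in S:r_x\ge r,\ \operatorname{dist}(y,B_x)\le r'\}\le6k(3r'/r)^\nu.
\end{equation}

Let $R\ge2$.
Call a pair of points $x,y\in S$ with $r_y\le r_x$ \emph{bad} if
\[
\sigma:=\operatorname{dist}(y,B_x)\le\min\bigl(R\sqrt{r_xr_y},\,R^2r_y\bigr).
\]
This includes the case $x=y$.
Fix $y$.
By \eqref{eq:packing}, there are $O((R2^{-i/2})^\nu)$ bad pairs with $2^i\le r_x/r_y<2^{i+1}$ when $2^i\le R^2$, and $O(1)$ bad pairs with $r_x\ge R^2r_y$.
So there are $O(NR^\nu)$ bad pairs in total.
Take $R$ to be a sufficiently small constant multiple of $N^{1/\nu}$.
Then $\gtrsim N^k$ tuples $(x_1,\dots,x_k)$ of typical points contain no bad pair.

Suppose that $r_y\le r_x$ and that the pair $x,y$ is not bad.
Then $\sigma>2r_y$, so $\abs{a-b}\ge\sigma/2$ for all $a\in I(x)$ and $b\in I(y)$.
If $\sigma>R\sqrt{r_xr_y}$, then the left-hand side of \eqref{eq:cross}, for $a,a'\in I(x)$ and $b,b'\in I(y)$, is at most $16r_xr_y/\sigma^2\le16/R^2$.
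If $\sigma>R^2r_y$, we use $\abs{a-a'}\le\abs{a-b}+\abs{b-b'}+\abs{a'-b'}$ and bound it by $8r_y/\sigma+16r_y^2/\sigma^2\le16/R^2$.
Hence each of our tuples gives a $16R^{-2}$-cluster system $(I(x_1),\dots,I(x_k))$ in $S$.

For typical $x$, the set $I(x)$ is among the $O(1)$ points of $\mathcal A$ nearest to $x$.
So, as $S$ varies, only $O(N^k)$ tuples $(x_i,I(x_i))_{i\le k}$ can arise.
Each value of $S$ produces $\gtrsim N^k$ of them, and the lemma follows by averaging.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\delta N\ge k$, we have $\calR_k(N,\ell,\delta)\le\binom Nk\ell^k$.
So we may assume that $N$, and hence $\ell$, is large in terms of $k$ and $\delta$.
Let $\calF$ be the family of polynomials that agree with the lists at $\delta N$ or more points of $A$.
We may assume that $\abs\calF\ge\ell^kN^{-\kappa}$.
Then every subfamily of size $\gtrsim\abs\calF$ has at least $e^{-\Lambda^2}\ell^k$ elements.

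By averaging, there are a set $A'\subseteq A$ of $k^2+3$ points and a subfamily $\calF_0$ of size $\gtrsim\abs\calF$ that agrees with the lists on all of $A'$.
Move three points of $A'$ to $0,1,\infty$.
Join $f\in\calF_0$ to $a\in A\setminus\{\infty\}$ if $f(a)\in L_a$.
Repeatedly delete polynomials of degree less than $\delta N/4$ in this graph, and points of degree less than $\delta\abs{\calF_0}/4$.
At most $\delta N\abs{\calF_0}/2$ edges are deleted, so a non-empty graph remains.
Let $A_1$ be its set of points.

For each $a\in A_1$, the neighbours of $a$ form a rich family over $A'\cup\{a\}$.
By Proposition~\ref{prop:progression} and Lemma~\ref{lem:algebraic}, we can choose a lift $\tilde a$.
Pick $a_*\in A_1$, with $\tilde a_*$ not real if possible.
Let $\K=\CC$ if $\tilde a_*$ is not real, and $\K=\R$ otherwise, so that all the lifts lie in $\K$.

Let $f$ be a uniform random neighbour of $a_*$, and let $S$ be the set of lifts of the neighbours of $f$.
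Lemma~\ref{lem:clusters} provides sets $I_1,\dots,I_k\subseteq A_1$ whose lifts form a $\theta$-cluster system with $\theta\lesssim N^{-2/\nu}$.
It also provides a subfamily $\calF_1$ of size $\gtrsim\abs\calF$ that agrees with the lists on
\[
\{0,1,\infty,a_*\}\cup I_1\cup\dots\cup I_k.
\]
This subfamily is rich over that set, and Proposition~\ref{prop:place} gives
\[
\abs\calF\lesssim\abs{\calF_1}\lesssim\theta^{\nu\kappa/2}\ell^k\lesssim\ell^kN^{-\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
View $Z$ as a subset of $\mathcal P_k$, and put $\ell:=K\abs Z^{1/k}$.
Suppose that there are $N:=\lceil CK^{2/(k-1)}\rceil$ exceptional points $a$, where $C\ge k$ satisfies $C^\kappa>C_{k,1}$.
If $\abs Z$ is large, then \eqref{eq:range} holds with $\delta=1$.
Theorem~\ref{thm:main} with $L_a=\pi_aZ$ gives $\abs Z\le C_{k,1}K^kN^{-\kappa}\abs Z<\abs Z$, a contradiction.
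\end{proof}

\appendix
\section{Entropy inequalities}\label{app}
We use the following facts about random variables in an abelian group, see \cite{Tao} and \cite[Appendix A]{GGMT}.
The Ruzsa distance is symmetric.
It is unchanged by translating either variable and by applying an automorphism to both.
It satisfies
\begin{equation}\label{eq:ruzsa}
\dd[X;Z]\le\dd[X;Y]+\dd[Y;Z],
\qquad
\abs{\HH(X)-\HH(Y)}\le2\dd[X;Y].
\end{equation}
For independent $X,Y,Z$, the Kaimanovich--Vershik inequality states that
\begin{equation}\label{eq:KV}
\HH(X+Y+Z)+\HH(Y)\le\HH(X+Y)+\HH(Y+Z).
\end{equation}
For arbitrary $X,Y$ and $Z:=X+Y$, the entropic Balog--Szemer\'edi--Gowers lemma \cite[Lemma A.2]{GGMT} states that
\begin{equation}\label{eq:BSG}
\E_{z\sim Z}\,\dd[(X\mid Z=z);(Y\mid Z=z)]\le3\II(X;Y)+2\HH(Z)-\HH(X)-\HH(Y).
\end{equation}

\begin{lemma}\label{lem:conditioning}
We have $\bigl\lvert\dd[X;Y]-\E_{w\sim W}\,\dd[(X\mid W=w);Y]\bigr\rvert\le\frac12\II(X;W)$.
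\end{lemma}
\begin{proof}
Take $Y$ independent of $(X,W)$.
The difference equals $\II(X-Y;W)-\frac12\II(X;W)$, and $0\le\II(X-Y;W)\le\II(X;W)$.
\end{proof}

\begin{lemma}\label{lem:noise}
For a finite non-empty set $S$, write $\calI_S(X):=\HH(X+U_S)-\log\abs S$, with $U_S$ independent of $X$. Then:
\begin{enumerate}
\item[(i)] $\calI_{S'}(X)\le\calI_S(X)+\log(\abs{S+S'}/\abs{S'})$;
\item[(ii)] $\abs{\calI_S(X)-\calI_S(Y)}\le2\dd[X;-Y]$;
\item[(iii)] for $X=(X_1,\dots,X_k)$,
\[
0\le\sum_{i=1}^k\calI_S(X_i)-\calI_{S^k}(X)\le\sum_{i=1}^k\HH(X_i)-\HH(X).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) and (ii), take all the variables independent.
By \eqref{eq:KV},
\[
\HH(X+U_{S'})\le\HH(X+U_S+U_{S'})\le\calI_S(X)+\HH(U_S+U_{S'}),
\]
which gives (i).
In the same way, $\HH(X+U_S)\le\HH(Y+U_S)+\HH(X+Y)-\HH(Y)$.
By \eqref{eq:ruzsa}, we have $\HH(X+Y)-\HH(Y)\le2\dd[X;-Y]$, and (ii) follows by symmetry.

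The right-hand side of (iii) is the relative entropy of the law of $X$ with respect to the product of its marginals.
The middle term is the same quantity for $X+U_{S^k}$.
So (iii) follows from the non-negativity of relative entropy and the data processing inequality.
\end{proof}

\end{document}
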